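\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1]{\def\pf{\ref{#1}}\medbreak{\it Proof of \pf:}}
{\par\noindent\hfill\fbox{\pf}\medbreak}
\newcommand{\Def}{\medskip\noindent{\bf Definition:} }
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{{\bf H}}
\newcommand{\T}{{\cal T}}

\begin{document}
\title{Exotic roofs for Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\narrower\noindent{\bf Abstract:} A maximal round disc in the domain of
discontinuity of a Kleinian group is called an exotic roof if it touches the
limit set at only one point. Torkaman and Zhang found that the behavior of
geodesic planes in a geometrically finite end depends on whether such discs
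exist, and constructed them for special bending laminations. We prove that an
end has exotic roofs if and only if its bending lamination is not a multicurve.
When the lamination is nonempty and has no closed leaves, they are generic among
the discs that touch the limit set. We also determine all exotic roofs, by the
convergence of an integral over the leaves that separate a point at infinity
from a basepoint. Examples compare this condition with conditions on the
crossings of a ray.\par}

\medskip
\noindent{\footnotesize AMS Subject Classification: Primary 30F40; Secondary
57K32, 37D40}

\section{Introduction}

The convex core divides the study of geodesic planes in a hyperbolic 3-manifold
into two parts. In a convex cocompact acylindrical manifold, a plane that enters
the interior of the core is closed or dense there \cite{MMO}, much as in finite
volume. The planes that stay outside correspond to round discs in the domain of
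discontinuity, and their behavior reflects the way in which the boundary of the
core is bent.

Let $\Gamma$ be a torsionfree Kleinian group whose limit set $\Lambda$ does not
lie in a circle, and let $C\subset\HH^3$ be the convex hull of $\Lambda$. Fix a
component $\Omega$ of $S^2-\Lambda$, with stabilizer $\Gamma_\Omega$. The
component $\Sigma$ of $\partial C$ facing $\Omega$ is its {\it dome.} The
quotient $X=\Sigma/\Gamma_\Omega$ is a hyperbolic surface, bent along a geodesic
lamination $L$ with transverse measure $\mu$. When $\Gamma$ is finitely
generated, $X$ has finite area and bounds a geometrically finite end of
$\HH^3/\Gamma$. By a {\it disc} we always mean an open round disc.

\Def A disc $D\subseteq\Omega$ is a {\it roof} if no larger disc in $\Omega$
contains it. The points of $\partial D\cap\Lambda$ are the {\it contact points}
of $D$. A disc in $\Omega$ with two or more contact points is a {\it support
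disc,} and a roof with only one is an {\it exotic roof.}
\medskip

\noindent Support discs are roofs, and their planes are the support planes of
$C$ along $\Sigma$. A disc with a contact point can be inflated, keeping that
point on its boundary, until it becomes a roof. So exotic roofs exist exactly
when some plane facing $\Sigma$ misses $C$, is asymptotic to $C$, and cannot be
separated from $C$ by a support plane.

Exotic roofs were introduced by Torkaman and Zhang \cite{TZ}. They classified
the closures of planes in a geometrically finite end, and the outcome depends on
whether exotic roofs are present. They call a ray in $X$ {\it exotic} if it has
finite $\mu$-measure, but is neither asymptotic to a leaf nor eventually
disjoint from $L$. The endpoints of the lifts of these rays form the {\it halo}
of $L$. They proved that an exotic roof requires an exotic ray, and that exotic
rays exist exactly when $L$ is not a multicurve. From rays satisfying a stronger
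condition they obtained ends with exotic roofs in every genus, and showed that a
Baire generic punctured torus end has uncountably many. This left open whether
every bending lamination other than a multicurve produces exotic roofs. We know
of no later work that decides the question.

Our approach comes from the paper of Hong and McCullough \cite{HM} on limit
points of Fuchsian groups. They distinguish between geodesics that cross a ray
near its endpoint and geodesics that {\it separate} the endpoint from the
outside of a small neighborhood. The two notions differ when the crossing angles
tend to $0$, and that is how an exotic ray meets a lamination. We adapt their
definition as follows. Lift $L$ and $\mu$ to the universal cover $\HH^2$ of $X$,
keeping the same names, and fix a basepoint $o$. For $\xi\in\partial\HH^2$, let
$S(\xi)$ be the set of leaves that cross the ray from $o$ to~$\xi$.

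\Def The point $\xi$ is a {\it separation point} of $L$ if $S(\xi)$ contains
leaves arbitrarily far from $o$. Its {\it separation integral} is
$$J(\xi)=\int_{S(\xi)}e^{d(o,\ell)}\,d\mu(\ell)\ .$$

\noindent Whether $J(\xi)$ is finite does not depend on $o$. The halo consists
of the separation points with $\mu(S(\xi))<\infty$. Notice that the weight of a
leaf is determined by its distance from $o$, which may be far smaller than the
distance at which the ray crosses it.

Here are the results. In the first four, $X$ has finite area; it may be
compressible and may have cusps.

\begin{enumerate}
\item The support discs along the ray to a separation point $\xi$ converge if
and only if $J(\xi)<\infty$. The limits are precisely the exotic roofs
(theorem~\ref{criterion}).
\item Exotic roofs exist if and only if $L$ is not a multicurve, and then there
are continuum many (theorem~\ref{exist}). The ``only if'' direction is the one
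found in \cite{TZ}.
\item If $L$ is nonempty and has no closed leaves, the exotic roofs form a dense
$G_\delta$ in the space of discs in $\Omega$ having a contact point
(theorem~\ref{generic}). If also $L$ is minimal and $\Gamma$ is convex
cocompact, every orbit in this space is dense (corollary~\ref{minimal}).
\item A nonempty halo always contains points with $J=\infty$
(proposition~\ref{halo}). For a pseudo-Anosov lamination, the crossing times of
every exotic ray have infinite first moment (proposition~\ref{pA}), so its
exotic roofs cannot be detected by rapid decay of the measure along a ray.
\item When $X$ has infinite area, exotic roofs can occur even though $L$ is a
locally finite union of closed geodesics (proposition~\ref{infinite}).
\end{enumerate}

The existence proof uses a second idea from \cite{HM}: the recurrence of a leaf
gives group elements that concentrate sets at its endpoint, while keeping
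control of the leaf itself. We apply such elements to the spikes of a
complementary region. The plan of building a ray out of long stretches near
leaves, with summable jumps between them, is already present in \cite{TZ}.

Our references for convex hulls and laminations are \cite{EM} and \cite{CB}.
What we need from them is collected in \S2. The criterion is proved in \S3 and
applied in \S4, and \S\S5 and~6 contain the examples.

\section{Domes and the bending equation}

This section records the structure of the dome, and derives an integral equation
for the motion of its support planes.

We use the hyperboloid model in ${\bf R}^{3,1}$, and represent points of $S^2$
by future null vectors. A disc is identified with the unit spacelike vector
$\nu$ for which it equals $\{q:\ip q\nu>0\}$. It misses $\Lambda$ exactly when
$\ip x\nu\leq0$ for all $x\in C$, and then $-\ip x\nu$ is the hyperbolic sine of
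the distance from $x$ to its plane. If $p$ lies on its boundary, the discs
tangent to it at $p$ from the same side are the $\nu+\beta p$. They are smaller
for $\beta>0$ and larger for $\beta<0$.

Let $f\colon\HH^2\to\Sigma$ be the universal covering, a local isometry for the
path metric on $\Sigma$, and write $X=\HH^2/G$. A {\it gap} is a component of
$\HH^2-L$, a {\it stratum} is a gap or a leaf, and an {\it atom} is a leaf of
positive measure. We take $o$ not to lie on an atom. The following facts are
standard; see \cite{EM} for the first three, and also \cite{KP} for the second.

\begin{enumerate}
\item[(D1)] A support plane through $f(x)$ contains the image of the stratum of
$x$, and is unique unless that stratum is an atom. Each support plane meets $C$
in the isometric image of the closure of a stratum.

\item[(D2)] The nearest point retraction $\kappa\colon\Omega\to\Sigma$ is
continuous. Among the discs in $\Omega$ that contain $z$, the least Poincar\'e
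density at $z$ is attained by a support disc $D_z$ whose plane passes through
$\kappa(z)$.

\item[(D3)] Regard $\HH^2$ as the plane $N^\perp$ in $\HH^3$. Let $[x,x']$ be a
segment whose ends are not on atoms. Parameterize the leaves crossing it as
$\ell_s$, $0\leq s\leq m$, by accumulated measure, so that an atom occupies an
interval of parameters. Let $n_s\in N^\perp$ be the unit normal of $\ell_s$
pointing toward $x'$, and solve
$$B_s'=B_sR_s,\qquad B_0=I,\qquad R_sv=\ip vN n_s-\ip v{n_s}N$$
in ${\rm SO}(3,1)$. Then $B(x,x')=B_m$ is the bending cocycle: it depends only
on the strata of $x$ and $x'$, and $B(x,x'')=B(x,x')B(x',x'')$. After moving $C$
by an isometry, we have $f(x)=B(o,x)x$, with support disc $B(o,x)N$. For a
segment or ray starting at $o$, $\nu_s=B_sN$ is a support disc along
$f(\ell_s)=B_s\ell_s$.

\item[(D4)] Suppose that $X$ has finite area. Then the lamination in $X$ is
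compact, and is a finite disjoint union of minimal laminations. The atoms are
the lifts of the closed leaves, and they are isolated. No other leaf is
isolated. Only finitely many leaves end at any point of $\partial\HH^2$. A side
of a gap which is not an atom is asymptotic, at each of its ends, to another
side of that gap.
\end{enumerate}

\noindent The last assertion of (D4) comes from the description of complementary
regions by polygons and crowns in \cite[lemma~4.4]{CB}, extended to cusped
surfaces in \cite[\S2]{HM}.

If a leaf lies at distance $d$ from $o$, its unit normal pointing away from $o$
is $n=(\sinh d)\,o+(\cosh d)\,u$, where $u$ is the unit tangent vector at $o$
pointing toward the leaf. This has two consequences. First, there is a constant
$c$ with $\|R_s\|\leq c\,e^{d(o,\ell_s)}$, so
\begin{equation}\label{norm}
\|B(x,x')-I\|\leq\exp\Bigl(c\int_0^m e^{d(o,\ell_s)}\,ds\Bigr)-1\ .
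\end{equation}
Second, let $\xi\in\partial\HH^2$ be represented by the null vector with
$\ip o\xi=-1$. Then
\begin{equation}\label{null}
n/\sinh d\longrightarrow\xi\quad\hbox{as the leaf shrinks to }\xi.
\end{equation}

\begin{lemma}\label{volterra}
Consider a ray from $o$, and put $d_s=d(o,\ell_s)$. For $v\in{\bf R}^{3,1}$ write
$B_s^{-1}v=u_s+g(s)N$ with $u_s\in N^\perp$, so that $g(s)=\ip v{\nu_s}$. Then
for each $s$ and almost every $\sigma\geq s$,
$$u_\sigma=u_s-\int_s^\sigma g(\tau)\,n_\tau\,d\tau,\qquad
g'(\sigma)=\ip{u_s}{n_\sigma}-\int_s^\sigma g(\tau)\ip{n_\tau}{n_\sigma}\,d\tau\ .$$
Moreover $1\leq\ip{n_\tau}{n_\sigma}\leq e^{d_\sigma-d_\tau}$ for
$\tau\leq\sigma$.
\end{lemma}

\begin{proof}{volterra}
The derivative of $B_s^{-1}v$ is $-R_sB_s^{-1}v$, which says that $u'=-gn$ and
$g'=\ip un$. Integrate the first equation and substitute it in the second. The
leaves do not cross and are coherently oriented, so
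$\ip{n_\tau}{n_\sigma}=\cosh d(\ell_\tau,\ell_\sigma)$. Every path from $o$ to
$\ell_\sigma$ meets $\ell_\tau$, so
$d_\sigma\geq d_\tau+d(\ell_\tau,\ell_\sigma)$.
\end{proof}

The next lemma lets us approach any roof from the dome.

\begin{lemma}\label{path}
Let $D$ be a roof. There are a path $x\colon[1,\infty)\to\HH^2$ and support
discs $D_t$, whose planes pass through $f(x(t))$, such that $D_t\to D$.
\end{lemma}

\begin{proof}{path}
A roof has a contact point. Choose a coordinate on $S^2$ in which this point is
$\infty$ and $D$ is the upper half-plane. Let $x(t)$ be a lift of $\kappa(it)$,
and let $D_t$ be the disc that (D2) assigns to $it$. Since $D_t$ misses
$\infty$, it is a Euclidean disc or half-plane, so its density at $it$ is at
least $1/{\rm dist}(it,\partial D_t)$. By (D2) this density is at most that of
$D$, which is $1/t$. Therefore $D_t$ contains $\{z:|z-it|<t\}$, and these discs
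increase to $D$. The $D_t$ contain a fixed disc and miss $\Lambda$, so they lie
in a compact set of discs. Any limit of them contains $D$ and lies in $\Omega$,
so equals~$D$.
\end{proof}

\section{Separation points}

We now identify the exotic roofs. For a separation point $\xi$, the leaves
$\ell_s$ that cross the ray to $\xi$ are defined for $0\leq s<m=\mu(S(\xi))$,
and they shrink to $\xi$ as $s\to m$.

\begin{theorem}\label{criterion}
\begin{enumerate}
\item[{\rm(a)}] Let $\xi$ be a separation point. The support discs $\nu_s$
converge to a disc as $s\to m$ if and only if $J(\xi)<\infty$. In that case the
limit $D(\xi)$ is an exotic roof, and its plane comes arbitrarily close to
$f(L)$.
\item[{\rm(b)}] If $X$ has finite area, then every exotic roof is $D(\xi)$ for
some separation point $\xi$ with $J(\xi)<\infty$.
\end{enumerate}
\end{theorem}

\noindent When $X$ has finite area its lamination is compact, so by (a) the
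plane of an exotic roof accumulates on the boundary of the convex core in
$\HH^3/\Gamma$.

\begin{proof}{criterion}
Suppose first that $J(\xi)<\infty$. Then $m<\infty$ and $\|R_s\|$ is integrable,
so $B_s$ converges to an isometry $B_m$. Put $\nu=B_mN$ and $p=B_m\xi$. The disc
$\nu$ lies in $\Omega$, being a limit of discs in $\Omega$. The geodesics
$B_s\ell_s$ have their endpoints in $\Lambda$ and shrink to $p$, so
$p\in\Lambda$. Since $\ip p\nu=\ip\xi N=0$, it is a contact point.

Let $q$ be any other point of $\Lambda$. The function $g(s)=\ip q{\nu_s}$ is
nonpositive, and its derivative is $\ip q{B_sn_s}$. By (\ref{null}),
$g'(s)/\sinh d_s$ tends to $\ip qp<0$. So $g$ is strictly decreasing near $m$,
and $\ip q\nu<0$. Thus $p$ is the only contact point.

To see that $\nu$ is a roof, use the upper half-plane model of $\HH^2$ with
$o=i$ and $\xi=\infty$. The leaf $\ell_s$ has endpoints $a_s<0<b_s$ with
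$|a_s|b_s\geq1$. Put $w_s=\min(|a_s|,b_s)$, a nondecreasing function of $s$. For
a point $y=x+i$ of height one,
\begin{equation}\label{coords}
\ip y{n_s}=\frac{(x-a_s)(x-b_s)+1}{b_s-a_s},\qquad \ip y\xi=-1,\qquad
\ip{n_s}\xi=\frac2{b_s-a_s}\leq1\ .
\end{equation}
Taking $y=o$ gives $\sinh d_s\geq(w_s-1)/2$, so $w_s\leq2e^{d_s}$. Hence
$\epsilon_s=\int_s^mw_\sigma\,d\sigma$ tends to $0$ as $s\to m$.

Fix $s$. The semicircle $\ell_s$ has height at least $1$ above the origin, so it
contains a point $y=x+i$ with $|x|\leq w_s$. For $\sigma\geq s$ we have
$a_\sigma<x<b_\sigma$, and (\ref{coords}) gives
$$-\ip y{n_\sigma}\leq\min(x-a_\sigma,\,b_\sigma-x)\leq|x|+w_\sigma
\leq2w_\sigma\ .$$
Apply lemma~\ref{volterra} to the point $v=B_sy$ of $f(\ell_s)$. Here $u_s=y$
and $g(s)=0$, and $g\leq0$ because $v\in C$. So $g'(\sigma)\geq-2w_\sigma$, and
$|g|\leq2\epsilon_s$ on $[s,m]$. It follows that
$$|\ip v\nu|\leq2\epsilon_s,\qquad
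|\ip vp+1|=|\ip{u_m-u_s}\xi|\leq2m\epsilon_s\ .$$
The first estimate shows that the plane of $\nu$ comes arbitrarily close to
$f(L)$. Together they show that for any $\beta>0$, we have
$\ip v{\nu-\beta p}>0$ when $s$ is near $m$. So the disc $\nu-\beta p$ meets
$\Lambda$. Any disc in $\Omega$ that properly contained $\nu$ would have this
form, and therefore $\nu$ is an exotic roof.

Conversely, suppose that the $\nu_s$ converge. Move the basepoint along the ray
until $\ip{\nu_s}{\nu_{s'}}\geq9/10$ for all remaining parameters, and normalize
$C$ again as in (D3). Lemma~\ref{volterra} with $v=N$ has $u_0=0$, $g(0)=1$, and
$g\geq9/10$. It gives $g'(\sigma)\leq-9\sigma/10$, so
$9/10\leq1-9\sigma^2/20$. Therefore $m<1$.

Now take $v=o$, which lies in $C$, and put $h=-g$. This function is nonnegative
and bounded, $h(0)=0$, and
$$h'(\sigma)=\sinh d_\sigma-\int_0^\sigma h(\tau)\ip{n_\tau}{n_\sigma}\,d\tau\ .$$
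In particular $h'(\sigma)\leq e^{d_\sigma}/2$. Since $d_\sigma$ is
nondecreasing, $h(\tau)\leq\tau e^{d_\tau}/2$. By the upper bound in
lemma~\ref{volterra}, the integral is at most
$e^{d_\sigma}\sigma^2/4\leq e^{d_\sigma}/4$. So
$h'(\sigma)\geq e^{d_\sigma}/4-1/2$, and integrating gives
$J(\xi)\leq4\sup h+2$. This proves (a).

For (b), let $D$ be an exotic roof, and take $x(t)$ and $D_t$ from
lemma~\ref{path}. The distance from $o$ to the stratum of $x(t)$ tends to
infinity. For otherwise, by (D1), a sequence of the planes of the $D_t$ would
meet a fixed compact subset of $C$, and the plane of $D$ would meet $C$.

Given $r>0$, choose $t_r$ so that this distance exceeds $r$ for all $t\geq t_r$.
Some leaf meeting $[o,x(t_r)]$ has distance at least $r$ from $o$; let $\ell$ be
the first. If $d(o,\ell)=r$, the path does not meet $\ell$ after time $t_r$. If
$d(o,\ell)>r$, then $\ell$ is not a limit of earlier leaves. So it is a side of
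a gap which lies on the side of $o$ and has distance less than $r$ from $o$, and
the path does not enter this gap after time $t_r$. In both cases the path
remains in the closed half-plane beyond $\ell$.

The visual diameters of these half-planes tend to $0$ as $r\to\infty$. Hence
$x(t)$ converges to a point $\xi\in\partial\HH^2$, lying in the closure of each
of them. Only finitely many of their boundary leaves end at $\xi$, and the
others belong to $S(\xi)$. So $\xi$ is a separation point.

A stratum crossed far out along the ray to $\xi$ separates $x(1)$ from $\xi$. It
therefore contains a point $x(t)$, and $t$ must be large. Unless the stratum is
an atom, its unique support disc is $D_t$, which is close to $D$. An atom
crossed far out would lie between two gaps whose support discs are both close to
$D$. This is impossible, because the angle between these discs is one of the
finitely many weights of the closed leaves. Therefore $\nu_s\to D$, and (a)
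shows that $J(\xi)<\infty$.
\end{proof}

\section{Concentration along leaves}

In this section $X$ has finite area. We will show that from any leaf which is
not an atom, one can reach an arbitrarily small leaf at almost no cost in the
separation integral. Repeating this step produces exotic roofs.

For leaves $\ell$ and $\ell'$ which are not atoms, let $\rho(\ell,\ell')$ be the
integral of $e^{d(o,\,\cdot\,)}\,d\mu$ over the leaves that separate them. It
satisfies the triangle inequality, and by (\ref{norm}) the cocycle
$B(\ell,\ell')$ is close to $I$ when $\rho(\ell,\ell')$ is small. We say that a
point or leaf lies {\it beyond} $\ell$ if it lies on the side opposite to $o$.
Call $\ell$ {\it outward} if it is a limit of leaves beyond it.

\begin{lemma}\label{concentrate}
Let $L_0\subseteq L$ be the preimage of a minimal component which is not a
closed geodesic. Let $\ell$ be a leaf of $L_0$, let $\zeta$ be one of its
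endpoints, and let $U$ be a neighborhood of $\zeta$ in
$\HH^2\cup\partial\HH^2$. For every $\epsilon>0$ there is an outward leaf
$\ell'$ of $L_0$ with $\ell'\subset U$ and $\rho(\ell,\ell')<\epsilon$.
\end{lemma}

\begin{proof}{concentrate}
Fix, once and for all, a gap $F$ having a side $\lambda$ in $L_0$. Let $v$ be a
unit tangent vector to $\ell$, based at a point $x$ and pointing toward $\zeta$.

The unit vectors tangent to $L_0/G$ form a compact set invariant under the
geodesic flow. If $A$ is a minimal subset of it, then $A\cup(-A)$ is the whole
set, since $L_0/G$ is a minimal lamination. So we may assume that the image of
$v$ lies in $A$, and parameterize $\lambda$ at unit speed so that the images of
its tangent vectors also lie in $A$. Backward orbits are dense in $A$, so there
are $\gamma_j\in G$ and $t_j\to\infty$ with $\gamma_j\lambda'(-t_j)\to v$.

Let $T_j$ be translation by $t_j$ along $\lambda$. The isometries
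$\gamma_jT_j^{-1}$ converge to the one that takes $\lambda'(0)$ to $v$.
Consequently $\gamma_j$ converges to the constant $\zeta$, uniformly on compact
subsets of $\HH^2\cup\partial\HH^2-\{\lambda(-\infty)\}$. By (D4), $F$ has a
second side $\lambda^+$ ending at $\lambda(+\infty)$. Being asymptotic to
$\lambda$, it belongs to $L_0$, and it does not end at $\lambda(-\infty)$. So
$\gamma_j\lambda^+$ shrinks to $\zeta$, while $\gamma_j\lambda$ converges to
$\ell$.

No leaf separates $\gamma_j\lambda$ from $\gamma_j\lambda^+$, since they are
sides of one gap. Hence every leaf that separates $\ell$ from
$\gamma_j\lambda^+$ meets the segment from $x$ to $\gamma_j\lambda(-t_j)$. These
segments shrink to $x$, and $\ell$ is not an atom, so their measures tend to
$0$. For large $j$ the leaves meeting them have weight at most $e^{d(o,x)+1}$.
Therefore $\rho(\ell,\gamma_j\lambda^+)\to0$.

Finally, the closure of $\gamma_jF$ contains points near $x$. So for large $j$
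this gap lies on the same side of the small leaf $\gamma_j\lambda^+$ as $o$
does. That leaf is not isolated, so it is outward.
\end{proof}

Let $\T$ be the space of discs in $\Omega$ that have a contact point. It is
closed in the space of all discs, so is locally compact and completely
metrizable. Let $Y\subseteq\T$ be the closure of the set of support discs along
leaves which are not atoms.

\begin{theorem}\label{exist}
Let $X$ have finite area. If the bending lamination is a multicurve, there are
no exotic roofs. Otherwise, the exotic roofs in $Y$ form a dense $G_\delta$
subset of $Y$ with the cardinality of the continuum.
\end{theorem}

\begin{proof}{exist}
For a multicurve, the ray to a separation point crosses infinitely many atoms,
whose weights are bounded below. So $J$ is infinite, and
theorem~\ref{criterion}(b) shows that there are no exotic roofs.

Otherwise, let $\ell_0$ be any leaf which is not an atom, let $L_0$ be the
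preimage of its minimal component, and let $\epsilon>0$. We construct outward
leaves $\ell_1,\ell_2,\ldots$ of $L_0$ such that $\ell_{k+1}$ lies beyond
$\ell_k$ for $k\geq1$, and
$$d(o,\ell_k)\geq k,\qquad\rho(\ell_{k-1},\ell_k)<2^{-k}\epsilon\ .$$
Lemma~\ref{concentrate} provides $\ell_1$. Given $\ell_k$, use the fact that it
is outward and is not an atom to choose a leaf $\ell$ of $L_0$ beyond it, with
$\rho(\ell_k,\ell)<2^{-k-2}\epsilon$. At least one endpoint $\zeta$ of $\ell$ is
not an endpoint of $\ell_k$. Choose a neighborhood $U$ of $\zeta$ that lies
beyond $\ell_k$ and has distance at least $k+1$ from $o$. The lemma gives an
outward leaf $\ell_{k+1}\subset U$ with
$\rho(\ell,\ell_{k+1})<2^{-k-2}\epsilon$, as required.

The $\ell_k$ shrink to a separation point $\xi$. The leaves of $S(\xi)$ up to
$\ell_1$ cross a compact segment, and the remaining ones contribute less than
$\epsilon$ to $J(\xi)$. By theorem~\ref{criterion}(a), the support discs
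$B(o,\ell_k)N$ converge to an exotic roof, which therefore lies in $Y$. Since
$B(o,\ell_k)=B(o,\ell_0)B(\ell_0,\ell_k)$ and $\rho(\ell_0,\ell_k)<\epsilon$,
this roof tends to the support disc of $\ell_0$ as $\epsilon\to0$. So the exotic
roofs are dense in $Y$.

For each positive integer $k$, the discs of $\T$ whose contact set has diameter
at least $1/k$ form a closed set. So do the discs $\nu$ having a contact point
$p$, normalized by $\ip op=-1$, for which $\nu-p/k$ misses $\Lambda$. The exotic
roofs are the discs of $\T$ that lie in none of these sets, so they form a
$G_\delta$. The space $Y$ has no isolated points, since its support discs and
its exotic roofs are disjoint dense subsets. A dense $G_\delta$ in such a space
has the cardinality of the continuum.
\end{proof}

As $\Gamma$ is countable, these roofs give continuum many planes in
$\HH^3/\Gamma$. When there are no closed leaves, we can identify $Y$.

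\begin{theorem}\label{generic}
Let $X$ have finite area, and suppose that its bending lamination is nonempty
and has no closed leaves. Then $Y=\T$. Consequently the exotic roofs form a
dense $G_\delta$ subset of $\T$.
\end{theorem}

\begin{proof}{generic}
Every disc of $\T$ has the form $\nu+\beta p$, where $\beta\geq0$ and $\nu$ is a
roof with contact point $p$. We first find a point $\zeta\in\partial\HH^2$ and
leaves $\ell_k$ shrinking to $\zeta$, such that $B(o,\ell_k)$ converges to an
isometry $B$ with $BN=\nu$ and $B\zeta=p$. Here $p$ and $\beta$ may be rescaled.

If $\nu$ is exotic, theorem~\ref{criterion} supplies these. If $\nu$ is a
support disc, then by (D1) there are a stratum $F$ and an ideal point $\zeta$ of
$F$ for which $B=B(o,F)$ takes $N$ to $\nu$ and $\zeta$ to $p$. When $\zeta$ is
an endpoint of a leaf in $\overline F$, apply lemma~\ref{concentrate} to that
leaf. Otherwise $F$ is a gap. Its ideal boundary contains no arc, since
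endpoints of leaves are dense in $\partial\HH^2$. So a sequence of its sides
shrinks to $\zeta$, and $B(o,\ell)=B$ for each side $\ell$.

Some closed geodesic of $X$ crosses the lamination, and the endpoints of its
lifts are dense in $\partial\HH^2$. So for each $k$ there is a ray from $o$
which crosses $\ell_k$ and has infinite measure. Follow it onward from $\ell_k$,
using the parameter $\theta=\int\sinh d_s\,ds$, and stop at $\theta=\beta$. The
leaves encountered all lie beyond $\ell_k$. By (\ref{null}), the coefficient
$R_s/\sinh d_s$ of the reparameterized bending equation converges uniformly, as
$k\to\infty$, to the map
$$R_\zeta v=\ip vN\zeta-\ip v\zeta N\ .$$
Since $R_\zeta N=\zeta$ and $R_\zeta\zeta=0$, the support discs at which we stop
converge to $B\exp(\beta R_\zeta)N=\nu+\beta p$. So this disc lies in $Y$.
\end{proof}

In particular, exotic roofs appear in the orbit closure of an ordinary support
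disc in the following situation.

\begin{corollary}\label{minimal}
Suppose that $\Gamma$ is convex cocompact, and that the bending lamination of
$X$ is minimal and is not a closed geodesic. Then every $\Gamma_\Omega$-orbit in
$\T$ is dense in $\T$.
\end{corollary}

\begin{proof}{minimal}
Let $D\in\T$ have contact point $p$, and let $x_j$ tend to $p$ along a geodesic
in $C$. The distance from $x_j$ to the plane of $D$ tends to $0$. After passing
to a subsequence, there are $\gamma_j\in\Gamma$ so that $\gamma_jx_j$ converges
in $C$ and $\gamma_jD$ converges to a disc $D'$. This disc misses $\Lambda$, and
its plane meets $C$. It overlaps $\gamma_jD$ for large $j$, so $\gamma_j\Omega$
is eventually constant, and we may assume that $\gamma_j\in\Gamma_\Omega$. Then
$D'$ is the support disc along some leaf $\ell$.

Every leaf is a limit of $G$-translates of $\ell$, and has a unique support
disc. So the orbit closure of $D'$ contains $Y$, which equals $\T$ by
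theorem~\ref{generic}.
\end{proof}

\section{The halo and the pseudo-Anosov example}

Let $t(\ell)$ be the distance from $o$ to the point where $\ell\in S(\xi)$
crosses the ray to $\xi$. Since $0\leq d(o,\ell)\leq t(\ell)$, the condition
$J(\xi)<\infty$ lies between finiteness of $\mu(S(\xi))$ and finiteness of
$\int e^{t(\ell)}\,d\mu$. The two results of this section show that it differs
from both.

\begin{proposition}\label{halo}
If $X$ has finite area and its bending lamination is not a multicurve, then the
halo contains a point $\xi$ with $J(\xi)=\infty$.
\end{proposition}

\begin{proof}{halo}
We modify the construction in theorem~\ref{exist}. The leaves provided by
lemma~\ref{concentrate} are translates of two fixed leaves, one for each
orientation of $\lambda$, and each has its adjacent gap on the side of $o$. So
there is an $m_0>0$ such that from each of them a transverse arc of measure
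$m_0$ runs outward, meeting only leaves of $L_0$.

Given $\ell_k$, now choose $\ell$ on this arc at measure $2^{-k}m_0$ from
$\ell_k$. Choose $\ell_{k+1}$ as before, with
$\rho(\ell,\ell_{k+1})<2^{-k-1}m_0$. The leaves separating $\ell_k$ from
$\ell_{k+1}$ then have total measure between $2^{-k-1}m_0$ and $2^{-k+1}m_0$,
and each has weight at least $e^k$. So the limit $\xi$ of the $\ell_k$ has
$\mu(S(\xi))<\infty$ and $J(\xi)=\infty$.
\end{proof}

Bending a closed hyperbolic surface along a sufficiently small multiple of any
measured lamination produces a quasifuchsian end with that bending lamination
\cite{EM,EMM}. So the next result applies to actual ends, and by
theorem~\ref{generic} these ends have many exotic roofs.

\begin{proposition}\label{pA}
Suppose that $X$ is closed, and that its bending lamination is one of the
invariant laminations of a pseudo-Anosov map. Then
$\int_{S(\xi)}t(\ell)\,d\mu(\ell)=\infty$ for every separation point $\xi$.
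\end{proposition}

\begin{proof}{pA}
We may assume that $\mu(S(\xi))<\infty$. Give $X$ the singular flat metric in
which the pseudo-Anosov map is affine and the horizontal foliation corresponds
to $(L,\mu)$. Its lift is quasi-isometric to $\HH^2$, and the nonsingular
horizontal lines straighten to leaves of $L$, preserving the transverse measure
\cite{L}. There is a $c>0$ such that the width $x$ and height $y$ of every
saddle connection satisfy $xy\geq c$. Indeed, the map preserves $xy$, and some
power of it makes $x$ and $y$ comparable.

Let $\alpha$ be the flat geodesic ray from a singular point to $\xi$. A
separation point is not an endpoint of a leaf. So the horizontal lines that
cross $\alpha$ far enough out are far from $o$, and straighten to leaves of
$S(\xi)$. Each crosses $\alpha$ only once, so $\alpha$ has finite total height.
It cannot end in an infinite straight segment, for that segment would be
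horizontal and $\xi$ would be an endpoint of a leaf. Therefore $\alpha$ is a
concatenation of infinitely many saddle connections, whose widths and heights
satisfy $x_ky_k\geq c$ and $\sum y_k<\infty$.

Normalize $o=i$ and $\xi=\infty$. A leaf of $S(\xi)$ with endpoints $a<0<b$ has
$t(\ell)=\frac12\log(|a|b)$. The horizontal lines crossing the second half of
the $k^{th}$ saddle connection have measure $y_k/2$. By stability of
quasigeodesics, there is a constant $K$ such that each corresponding leaf passes
within distance $K$ of a point $ie^T$ with $T\geq x_k/K-K$. So
$\max(|a|,b)\geq e^{T-K}$. For large $k$ we also have $\min(|a|,b)\geq1$, and
hence $t(\ell)\geq x_k/(2K)-K$. These leaves contribute at least $c/(4K)-Ky_k/2$
to the integral, and the sum of the contributions diverges.
\end{proof}

\section{Domes of infinite area}

Part (a) of theorem~\ref{criterion} makes no assumption on $X$. We use it to
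show that the first assertion of theorem~\ref{exist} needs the hypothesis of
finite area.

\begin{proposition}\label{infinite}
There is an infinitely generated Kleinian group having an exotic roof in a
component whose bending lamination is a locally finite union of closed
geodesics.
\end{proposition}

\begin{proof}{infinite}
On a closed hyperbolic surface of genus $2$, choose simple closed geodesics $c$
and $c'$ that cross exactly once, and let $K$ be the length of $c'$. Let $X$ be
the infinite cyclic cover dual to $c$. The lifts of $c$ are closed geodesics
$c_j$, $j\in{\bf Z}$, and we give $c_j$ the weight $\epsilon e^{-2K|j|}$.

Arcs of unit length cross a bounded number of these curves. So by \cite{EMM},
for small $\epsilon$ the bending map embeds $\HH^2$ as the dome of a quasidisc
$\Omega$, and extends to a homeomorphism from $\partial\HH^2$ to
$\partial\Omega$. The fundamental group of $X$ is a nontrivial normal subgroup
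of a cocompact group, so its limit set is all of $\partial\HH^2$. The bent group
is therefore Kleinian, with limit set $\partial\Omega$.

Take $o$ on a lift of $c'$ to $\HH^2$, and let $\xi$ be an endpoint of this
lift. After renumbering, the ray from $o$ to $\xi$ crosses one lift of each
$c_j$ with $j\geq1$, at distance at most $Kj$ from $o$, and no other leaves.
These lifts shrink to $\xi$. So $\xi$ is a separation point with
$J(\xi)\leq\epsilon\sum_{j\geq1}e^{-Kj}$, and $D(\xi)$ is an exotic roof.
\end{proof}

\begin{thebibliography}{MMO}
\bibitem[CB]{CB} A. Casson and S. Bleiler, {\it Automorphisms of Surfaces after
Nielsen and Thurston,} Cambridge University Press, 1988.

\bibitem[EM]{EM} D. B. A. Epstein and A. Marden, Convex hulls in hyperbolic
space, a theorem of Sullivan, and measured pleated surfaces, in {\it Analytical
and Geometric Aspects of Hyperbolic Space,} London Math. Soc. Lecture Notes 111
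(1987), 113--253.

\bibitem[EMM]{EMM} D. B. A. Epstein, A. Marden, and V. Markovic, Quasiconformal
homeomorphisms and the convex hull boundary, {\it Ann. of Math.} 159 (2004),
305--336.

\bibitem[HM]{HM} S. Hong and D. McCullough, Concentration points for Fuchsian
groups, arXiv:math/9806122.

\bibitem[KP]{KP} R. Kulkarni and U. Pinkall, A canonical metric for M\"obius
structures and its applications, {\it Math. Z.} 216 (1994), 89--129.

\bibitem[L]{L} G. Levitt, Foliations and laminations on hyperbolic surfaces,
{\it Topology} 22 (1983), 119--135.

\bibitem[MMO]{MMO} C. McMullen, A. Mohammadi, and H. Oh, Geodesic planes in the
convex core of an acylindrical 3-manifold, {\it Duke Math. J.} 171 (2022),
1029--1060.

\bibitem[TZ]{TZ} T. Torkaman and Y. Zhang, Geodesic planes in a geometrically
finite end and the halo of a measured lamination, arXiv:2210.03937.
\end{thebibliography}

\end{document}
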